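\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Var}{Var}

\title{The Minimax Exponent of Multivariate\\ Wasserstein Conditional Independence Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study conditional independence testing for random vectors $X,Y,Z$, when the law of $(X,Y)$ given $Z$ is smooth in $W_1$ and alternatives are separated in $W_2$. The minimax rate was previously known for three scalar variables. We determine it up to logarithmic factors in all dimensions, provided that the order of smoothness is at least half the dimension $d$ of $Z$. This covers the Lipschitz model of Neykov, Wasserman, Kim and Balakrishnan for $X$ and $Y$ of any dimension and any law of $Z$ with $d\le2$; for higher smoothness we assume that $Z$ has a density bounded above and below. The exponents are new, they improve on what discretization gives, and a test running in nearly linear time attains them. In the Lipschitz model the restriction on $d$ is necessary: the formula fails for every $d\ge3$ once $X$ and $Y$ have large dimension. As $d$ grows, testing becomes almost as hard as learning the entire conditional law, the two exponents agreeing to within a factor $1-8/d$.
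\end{abstract}

\section{Introduction}

This paper asks how many observations are needed to test whether two random vectors $X$ and $Y$ are independent given a third vector $Z$. Conditional independence (CI) tests underlie causal discovery and graphical modelling. By a theorem of Shah and Peters \cite{SP}, they have no power unless one restricts how the law of $(X,Y)$ varies with $Z$. Warren \cite{Warren} and Neykov, Wasserman, Kim and Balakrishnan \cite{NWKB} measure this variation in the Wasserstein distance. No densities are then required, so discrete, mixed and manifold-valued data are all allowed. For three scalar variables, with $W_1$-Lipschitz conditional laws and $W_2$ separation, it is shown in \cite{NWKB} that the critical radius is $n^{-1/5}$ up to a logarithmic factor. The first open problem stated there is the multivariate case.

It is natural to expect that one should discretize the three variables and apply the theory of discrete CI testing \cite{CDKS}. We show that this picture can be wrong in either direction.

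When $Z$ has low dimension relative to the smoothness, the problem is easier than the discrete theory suggests. Discrete testing is hard because of atoms which are heavy enough to cause collisions, but too light to be noticed. Under Wasserstein smoothness such an atom has to gather its mass from its surroundings as $Z$ moves. This limits the total mass of the hidden atoms. We find the exact limit, and from it the minimax exponent (Theorems \ref{thm:upper} and \ref{thm:lower}).

When $Z$ has high dimension the problem is harder. A null distribution can then imitate dependence, and a test can do little better than estimating the conditional law (Theorem \ref{thm:high}).

\subsection{Notation}

Throughout, $X\in[0,1]^{d_1}$, $Y\in[0,1]^{d_2}$ and $Z\in[0,1]^d$, with $d_1\ge d_2$ and $D=d_1+d_2$. The sample size $n$ is large, and $\Lambda=\log n$. We write $F\lesssim G$ for $F\le CG$, and $F\preceq G$ for $F\le C\Lambda^CG$, where $C$ depends only on the fixed parameters of the model. ``With high probability'' means with probability $1-O(1/n)$.

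The $\ell_1$ norm, or total variation norm, is $\|\cdot\|_1$. For a signed measure $\sigma$ of mass zero, $\|\sigma\|_{\rm KR}$ is the supremum of $\int f\,d\sigma$ over $1$-Lipschitz $f$, so that $W_1(\mu,\mu')=\|\mu-\mu'\|_{\rm KR}$. For $s\ge1$, $[F]_s$ is the H\"older seminorm, of exponent $s-\lceil s\rceil+1$, of the derivatives of $F$ of order $\lceil s\rceil-1$. We put
\[
\nu=d/s .
\]
A dyadic number is one of $1,\frac12,\frac14,\dots$. Cubes in the space of $Z$ are dyadic unless stated otherwise. Such a cube has \emph{size} $r$ if its side is $r^{1/s}$, so its volume is $r^\nu$.

\subsection{Problem Formulation and Related Works}

We observe $n$ independent copies of $(X,Y,Z)\sim P$. Let $\mu_z$ be the law of $(X,Y)$ given $Z=z$, with marginals $\mu_z^X$ and $\mu_z^Y$. Fix $s\ge1$, $p\ge1$ and $L>0$. The following is assumed under both hypotheses.

\begin{assumption}\label{as}
There is a version of $\mu_z$ on $[0,1]^d$ such that $[z\mapsto\int f\,d\mu_z]_s\le L$ for all $1$-Lipschitz $f$. If $s=1$, the law of $Z$ is arbitrary. If $s>1$, it has a density between fixed constants $0<c_Z\le1\le C_Z$.
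\end{assumption}

For $s=1$ this says that $W_1(\mu_z,\mu_{z'})\le L\|z-z'\|$. Dependence is measured by
\[
\Psi_p(P)=\E\,W_p(\mu_Z,\mu_Z^X\otimes\mu_Z^Y).
\]
By the triangle inequality, $\Psi_p$ is within a factor $3$ of the distance to the nearest CI law, which is the separation used in \cite{NWKB}. The \emph{critical radius} $\eps_n$ is the infimum of those $\eps$ for which some test of $\Psi_p=0$ against $\Psi_p\ge\eps$ has worst-case errors summing to at most $1/3$. The setting of \cite{NWKB} is $s=1$, $p=2$ and $d_1=d_2=d=1$.

To state the rate, let
\[
\gamma_j=\max\Big\{1-\frac1{d_j},\ \frac{d_j}{d_j+\nu}\Big\},\qquad j=1,2,
\]
and let $\kappa_*$ be the unique solution of
\begin{equation}\label{eq:kstar}
2\kappa_*=\nu+D+\sum_{j=1}^2\gamma_j(\nu+d_j-\kappa_*)_+ .
\end{equation}
Put $\kappa=\max\{p(\nu+4)/2,\kappa_*\}$. Since $\kappa_*<\nu+d_1$, solving \eqref{eq:kstar} gives
\begin{equation}\label{eq:kappa}
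\kappa=\max\Big\{\frac{p(\nu+4)}2,\ \frac{\nu+D+\gamma_1(\nu+d_1)}{2+\gamma_1},\ \frac{\nu+D+\gamma_1(\nu+d_1)+\gamma_2(\nu+d_2)}{2+\gamma_1+\gamma_2}\Big\}.
\end{equation}
Our main result is that
\[
n^{-1/\kappa}\lesssim\eps_n\preceq n^{-1/\kappa}
\]
for all $d_1,d_2,d$, provided that
\begin{equation}\label{eq:range}
\nu\le1,\qquad\text{or}\qquad \nu\le2\ \text{ and }\ p\ge2 .
\end{equation}
For $s=1$ and $p=2$, some values of $\kappa$ are as follows.
\begin{center}
\begin{tabular}{ccc}
\toprule
&$d_1=q,\ d_2=1$&$d_1=d_2=q$\\
\midrule
$d=1$&$\max\{5,\frac{2(q+1)^2}{3q+2}\}$&$\max\{5,\ q+1-\frac{q+1}{4q+2}\}$\\[4pt]
$d=2$&$\max\{6,\frac{2q^2+4q-2}{3q-1}\}$&$\max\{6,\ q+2-\frac{q}{2q-1}\}$\\
\bottomrule
\end{tabular}
\end{center}

Consider discrete variables with alphabets of sizes $\eps^{-d_1},\eps^{-d_2},\eps^{-\nu}$. At constant accuracy, the sample size bound of Canonne, Diakonikolas, Kane and Stewart \cite{CDKS} contains the exponents $(2\nu+2d_1+d_2)/3$ and $(3\nu+2D)/4$. These are the last two terms of \eqref{eq:kappa} with $\gamma_1=\gamma_2=1$. Taking $\gamma_1=\gamma_2=0$ gives instead $(\nu+D)/2$, the exponent for testing against a known distribution. The true value $\kappa_*$ lies strictly between the two.

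Minimax CI testing under total variation smoothness is treated in \cite{NBW}, and local permutation tests in \cite{KNBW,CHB}. Unconditional Wasserstein testing is studied in \cite{DoBa,LKP}, and minimax estimation of $\mu_z$ in \cite{PMK}.

Our proofs use several known ideas. The multiresolution reduction follows \cite{IT,WB,DoBa,NWKB}. Flattening a distribution with part of the sample is due to \cite{DK}. It was applied to CI testing in \cite{CDKS}, and combined with an external prediction in \cite{AIRS,AAS}. That the bias is a product of two errors is familiar from \cite{SP,NR,CHB}. The lower bounds use random signs \cite{IS}, heavy atoms as noise \cite{Val,CDKS}, moment matching \cite{LNS,CJKL}, and the hiding of dependence at fine scales of $Z$ \cite{SP}. What is new here is a flattening over all pairs of scales in $X$ and $Z$, its analysis through transport cost, and the least favourable families.

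\subsection{Organization}

Section \ref{sec:upper} constructs and analyses the test, and Section \ref{sec:lower} proves the matching lower bound. Section \ref{sec:high} treats the Lipschitz model with $d\ge3$. Section \ref{sec:disc} lists what remains open. The appendix contains three routine proofs.

\section{Wasserstein Testing}\label{sec:upper}

\subsection{Upper Bound}

For dyadic $\delta$, round each coordinate $x$ of $(X,Y)$ to $\bar x=\delta\lfloor x/\delta+U\rfloor$, using independent variables $U$ uniform on $[0,1)$. Let $P_z$ be the law of $(\bar X,\bar Y)$ given $Z=z$, let $\alpha_z,\beta_z$ be its marginals, and put $\Delta_z=\Delta_z^\delta=P_z-\alpha_z\otimes\beta_z$. Under the null, $\Delta_Z=0$ almost surely.

\begin{lemma}\label{lem:round}
(a) For every $1$-Lipschitz $f$ on the grid, $[z\mapsto\sum fP_z]_s\lesssim1$. As a map into $\ell_1$, $z\mapsto P_z$ has seminorm $\lesssim1/\delta$.

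(b) For $\eps_0\in(0,1]$, with the sum taken over dyadic $\delta\in[\eps_0,1]$,
\[
W_p(\mu_z,\mu_z^X\otimes\mu_z^Y)\lesssim\eps_0+\sum_\delta\delta\|\Delta_z^\delta\|_1^{1/p}.
\]
\end{lemma}

The proof is in the appendix. Fix a large constant $A$ and put $\eps_0=(\Lambda^A/n)^{1/\kappa}$. The constants hidden in $\preceq$ will not depend on $A$. We run one test for each pair of dyadic numbers $\eps_0\le\lambda\le\delta\le1$, and reject if any of them rejects. Given the pair, set
\[
a=(\lambda/\delta)^p,\qquad w=\eps_0/\lambda,\qquad N=nw,
\]
and choose sizes $h$ and $\eta$ with
\[
h\asymp a\delta/\Lambda^{s+1},\qquad N\eta^\nu\asymp\Lambda^5 .
\]
Cubes of size $h$ are called \emph{bins}, and cubes of size $\eta$ are called \emph{sites}. Since $\kappa\ge2$,
\begin{equation}\label{eq:N}
N=\Lambda^Aw^{1-\kappa}\lambda^{-\kappa}\ge(\Lambda^A/w)\lambda^{-\kappa}.
\end{equation}
Since also $\kappa\ge p\nu$ and $a\delta\ge\lambda^p$, we have $Nh^\nu\ge1$ and $\eta=o(h)$ when $A$ is large.

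We describe the test for $s=1$. For $s>1$ only the matrix $M$ of Step 3 changes; see Section \ref{sec:smooth}.

\paragraph{Step 1: pruning.} Go through the sizes $r$ from $\eta$ up to $1$. At each size, delete the observations in every cube that has fewer than $Nr^\nu/\Lambda^2$ of them left. At most $N$ observations are deleted in all. Afterwards each nonempty cube $R$ of size $r\ge\eta$ holds $n_R\ge Nr^\nu/\Lambda^2$ observations. Empty cubes are ignored from now on. Put $k_R=\lceil n_R/\Lambda^2\rceil$.

To \emph{draw from $R$}, choose a site $c\subseteq R$ with probability $n_c/n_R$ and take its next unused observation. If a site ever runs out, the test for this pair accepts.

\paragraph{Step 2: weights.} Make $k_R$ draws from each cube $R$ of size at least $h$, and let $\hat\alpha_R$ be the empirical law of their values $\bar X$. Let $B(x,\rho)$ denote the sup-norm ball in the grid. For a bin $Q$ put
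\[
g_Q(x)=\delta^{d_1}+\sum_{R\supseteq Q}\ \sum_{\rho\in[\delta,1]\text{ dyadic}}(\delta/\rho)^{d_1}\,\hat\alpha_R(B(x,\rho)).
\]
Define $g_Q'(y)$ from $\bar Y$ in the same way, and let $G_Q=g_Q\otimes g_Q'$. Then
\begin{equation}\label{eq:G}
G_Q\ge\delta^D,\qquad\|G_Q\|_1\lesssim\Lambda^4 .
\end{equation}
For matrices indexed by the grid, put $\langle u,v\rangle_Q=\sum_{x,y}u(x,y)v(x,y)/G_Q(x,y)$, with norm $\|\cdot\|_Q$.

\paragraph{Step 3: the statistic.} Make a draw from $Q$, and take a second unused observation from the same site. Writing $e_x$ for a unit vector, form
\[
M=\tfrac12(e_{\bar X}-e_{\bar X'})\otimes(e_{\bar Y}-e_{\bar Y'}).
\]
Let $\bar M_Q$ and $\bar M_Q'$ be averages of two separate batches of $k_Q$ such matrices. Reject if
\[
T=\sum_Qn_Q\langle\bar M_Q,\bar M_Q'\rangle_Q\ \ge\ Na^2\Lambda^{-d-5}.
\]

\begin{remark}[On computing the test]
The weights are needed only at observed grid points, and each is a sum of $O(\Lambda^2)$ orthogonal range counts. The whole test therefore takes time $n\Lambda^{O(1)}$. It does not use $L$.
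\end{remark}

\begin{theorem}[Critical Radius Upper Bound]\label{thm:upper}
Assume \eqref{eq:range}, and let $A$ be large enough. Then the type I error of the test, and its type II error over $\{\Psi_p\ge\Lambda^3\eps_0\}$, are $O(1/\Lambda)$ uniformly. In particular, $\eps_n\preceq n^{-1/\kappa}$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:upper}}

We first take $s=1$, but keep writing $\nu$ so that the formulas can be reused. Fix a pair $(\lambda,\delta)$, and condition on the sites in which the $n$ covariates fall. The observations in a site $c$ are then i.i.d.\ from $P(\cdot\mid Z\in c)$.

Each site has $n_c\gtrsim\Lambda^3$, and the expected number of observations requested from it is $O(n_c/\Lambda)$. By Chernoff's bound, with high probability no site runs out. We may therefore assume that each site has an unlimited i.i.d.\ supply, so that all draws are independent.

Let $P_R$ be the law of $(\bar X,\bar Y)$ in a draw from $R$, with marginals $\alpha_R,\beta_R$. For a bin $Q$, let $\E_c$ denote the average over its sites with weights $n_c/n_Q$. Put
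\[
\Pi_Q=\E_c[\alpha_c\otimes\beta_c],\qquad\Delta_Q=\E M=P_Q-\Pi_Q,\qquad H_Q=\frac{\Lambda^2n_Q}{Nh^\nu}\ge1,
\]
and
\[
\tau=\frac\eta\delta,\qquad b_j=\max\Big\{1,\frac{\delta^{-d_j}}{Nh^\nu}\Big\},\qquad V_j=\max\Big\{1,\ ab_j^{1-1/d_j},\ (N\delta^{\nu+d_j})^{-d_j/(\nu+d_j)}\Big\}.
\]
The value of $\kappa$ enters through the next lemma, which is checked in the appendix.

\begin{lemma}\label{lem:exp}
Under \eqref{eq:range},
\[
\frac{\delta^{-D}V_1V_2}{N^2h^\nu a^4}\preceq w\Lambda^{-A}\qquad\text{and}\qquad\frac{\tau^3b_1\delta^{-d_2}}{a^2}\preceq w\Lambda^{-A}.
\]
\end{lemma}

\subsubsection{A Flattening Lemma}

Ordinary flattening inside a bin would leave the factor $b_j$ in the variance. The following lemma, which is the main step, replaces it by $V_j$.

\begin{lemma}\label{lem:flat}
With high probability over the draws of Step 2, every bin $Q$ satisfies
\[
\alpha_Q\preceq b_1g_Q,\qquad\beta_Q\preceq b_2g_Q',\qquad\|\Pi_Q\|_Q^2\preceq H_QV_1V_2 .
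\]
\end{lemma}

\begin{proof}
We work with $X$ and write $q,b,V,g,H$ for $d_1,b_1,V_1,g_Q,H_Q$. The same statements hold for $Y$.

By Chernoff's bound and a union bound, with high probability
\[
\alpha_R(B(x,\rho))\le2\hat\alpha_R(B(x,\rho))+C\Lambda/k_R
\]
for all $R,x,\rho$ in Step 2. If $R$ has size $r$, then $\Lambda/k_R\preceq1/(Nr^\nu)\le b(h/r)^\nu g(x)$. Hence
\begin{equation}\label{eq:big}
\alpha_R(B(x,\rho))\preceq\{(\rho/\delta)^q+b(h/r)^\nu\}\,g(x)\qquad\text{for }R\supseteq Q .
\end{equation}
Taking $R=Q$ and $\rho=\delta$ gives $\alpha_Q\preceq bg$. For a subcube $R$ of $Q$ we have $\alpha_R\le(n_Q/n_R)\alpha_Q\le H(h/r)^\nu\alpha_Q$, and so
\begin{equation}\label{eq:small}
\alpha_R(B(x,\rho))\preceq H(h/r)^\nu\{(\rho/\delta)^q+b\}\,g(x)\qquad\text{for }R\subseteq Q,\ r\ge\eta .
\end{equation}

\emph{Level sets.} Let $\Gamma\preceq1$ be large compared with the factors hidden in \eqref{eq:big} and \eqref{eq:small}. For a site $c\subseteq Q$, put
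\[
E_1=\{\alpha_c\le2\Gamma g\},\qquad E_t=\{\Gamma tg<\alpha_c\le2\Gamma tg\}\quad(t=2,4,8,\dots).
\]
Only $O(\Lambda)$ values of $t$ occur, because $g\ge\delta^q$. Let $F(t)$ be the maximum of $\alpha_c(E_t)$ over $c$. We claim that
\begin{equation}\label{eq:tail}
F(t)\sqrt{t\min(t,b)}\lesssim\sqrt H\,V .
\end{equation}
This is clear for $t=1$. For $t\ge2$, suppose that a cube $R\supseteq c$ of size $r$ satisfies $\alpha_c(x)\ge2\alpha_R(B(x,\rho))$ for all $x\in E_t$. Any coupling of $\alpha_c$ with $\alpha_R$ moves at least half of the mass at each $x\in E_t$ further than $\rho$. By Lemma \ref{lem:round}(a), $W_1(\alpha_c,\alpha_R)\lesssim r$. Therefore
\begin{equation}\label{eq:transport}
\alpha_c(E_t)\lesssim r/\rho .
\end{equation}
We now choose $r$ and $\rho$.

If $t\le b$, take $\rho\asymp\delta t^{1/q}$ and $r\asymp h(b/t)^{1/\nu}$. Here $\rho\le1$, since $b\le\delta^{-q}$. Then \eqref{eq:big} gives \eqref{eq:transport}, except when $r>1$, in which case \eqref{eq:transport} is trivial. Thus
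\[
tF(t)\lesssim\min\big\{t,\ (N\delta^{\nu+q})^{-1/\nu}\,t^{1-1/\nu-1/q}\big\}.
\]
On $[1,b]$ the right side is largest at $t=1$, at $t=b$, or where its two terms are equal. Its values at these points are bounded by the three terms defining $V$.

If $t>b$, take $\rho\asymp\delta b^{1/q}$ and $r\asymp h\min\{1,(bH/t)^{1/\nu}\}$. If $r<\eta$, then \eqref{eq:small} with $R=c$ shows that $E_t$ is empty. Otherwise \eqref{eq:transport} holds, by \eqref{eq:big} with $R=Q$ when $t\le bH$ and by \eqref{eq:small} when $t>bH$. Since $\nu\le2$,
\[
F(t)\lesssim ab^{-1/q}\min\{1,(bH/t)^{1/\nu}\}\le ab^{-1/q}(bH/t)^{1/2}.
\]
Hence $F(t)\sqrt{tb}\lesssim\sqrt H\,ab^{1-1/q}$, and \eqref{eq:tail} is proved.

\emph{The product.} Let $\alpha_{c,t}$ and $\beta_{c,t'}$ be the restrictions of $\alpha_c$ and $\beta_c$ to their level sets, and let $F_1,F_2$ be the functions $F$ for $X$ and $Y$. The matrix $\Pi_{t,t'}=\E_c[\alpha_{c,t}\otimes\beta_{c,t'}]$ has mass at most $F_1(t)F_2(t')$. We have $\beta_{c,t'}\preceq t'g_Q'$ for every $c$, and $\E_c\alpha_{c,t}\preceq\min(t,b_1)g_Q$. It follows that $\Pi_{t,t'}\preceq\min(t,b_1)\,t'G_Q$, and by symmetry that $\Pi_{t,t'}\preceq t\min(t',b_2)G_Q$. Taking the geometric mean of these bounds and using \eqref{eq:tail},
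\[
\|\Pi_{t,t'}\|_Q^2\le\|\Pi_{t,t'}\|_1\max\frac{\Pi_{t,t'}}{G_Q}\preceq F_1(t)F_2(t')\sqrt{t\min(t,b_1)\,t'\min(t',b_2)}\lesssim HV_1V_2 .
\]
Finally, $\Pi_Q$ is a sum of $O(\Lambda^2)$ such matrices.
\end{proof}

From now on we also condition on the draws of Step 2, and assume the conclusion of Lemma \ref{lem:flat}.

\subsubsection{Analysis of the Expectation}

The two batches are independent, so
\[
\Theta:=\E T=\sum_Qn_Q\theta_Q,\qquad\text{where }\theta_Q=\|\Delta_Q\|_Q^2 .
\]

\paragraph{Under the alternative.} Suppose that $\Psi_p\ge\Lambda^3\eps_0$. By Lemma \ref{lem:round}(b), for some $\delta$ the variable $\zeta=\delta\|\Delta_Z^\delta\|_1^{1/p}\le2\delta$ has mean $\gtrsim\Lambda^2\eps_0$. Moreover $\E\zeta\le2\eps_0+\sum_\lambda2\lambda\,\PP(\zeta\ge\lambda)$, where the sum is over dyadic $\lambda\in[\eps_0,\delta]$. So there is a pair $(\lambda,\delta)$, depending only on $P$, for which
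\begin{equation}\label{eq:signal}
\PP(\|\Delta_Z\|_1\ge a)\ge4w .
\end{equation}
Consider this pair, and a bin $Q$ containing a point $z$ with $\|\Delta_z\|_1\ge a$. Each site of $Q$ has $\|P_c-P_z\|_1\lesssim h/\delta=o(a)$, so $\|\Delta_Q\|_1\ge a/2$. The Cauchy--Schwarz inequality and \eqref{eq:G} give $\theta_Q\gtrsim a^2/\Lambda^4$. With high probability at least $2N$ observations fall in such bins, and at least $N$ of them survive the pruning. Hence
\begin{equation}\label{eq:alt}
\Theta\gtrsim Na^2\Lambda^{-d-4}.
\end{equation}

\paragraph{Under the null.} Let $z,z'$ be independent covariates from the site $c$. Then
\[
P_c-\alpha_c\otimes\beta_c=\tfrac12\E[(\alpha_z-\alpha_{z'})\otimes(\beta_z-\beta_{z'})],
\]
and each factor has $\ell_1$ norm $\lesssim\tau$. Therefore
\begin{equation}\label{eq:bias}
\|\Delta_Q\|_1\lesssim\tau^2,\qquad|\Delta_Q(x,y)|\lesssim\tau\alpha_Q(x)\preceq\tau b_1\delta^{-d_2}G_Q(x,y).
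\end{equation}
Thus $\theta_Q\preceq\tau^3b_1\delta^{-d_2}$. By Lemma \ref{lem:exp} and $nw=N$,
\begin{equation}\label{eq:null}
\Theta\preceq\Lambda^{-A}Na^2 .
\end{equation}

\subsubsection{Analysis of the Variance}

Let $C_Q$ be the covariance operator of $M$ for the inner product $\langle\cdot,\cdot\rangle_Q$, and let $\sigma_Q$ be its Hilbert--Schmidt norm. Put $\Sigma(x,y)=4\E M(x,y)^2$, so that
\[
\Sigma\le2P_Q+2\Pi_Q=2\Delta_Q+4\Pi_Q .
\]
As $M$ has at most four nonzero entries, $\E\langle M,v\rangle_Q^2\le\sum\Sigma v^2/G_Q^2$ for every $v$. In other words, $C_Q$ is dominated by the operator of multiplication by $\Sigma/G_Q$. By \eqref{eq:G} and Lemma \ref{lem:flat},
\begin{equation}\label{eq:HS}
\sigma_Q^2\le\sum_{x,y}(\Sigma/G_Q)^2\le\delta^{-D}\|\Sigma\|_Q^2\preceq\delta^{-D}(\theta_Q+H_QV_1V_2).
\end{equation}
Put $\sigma^2=\sum_Q\sigma_Q^2$. We use $n_Q\ge Nh^\nu/\Lambda^2$ and $\sum_Qn_Q\le N/w$, and then Lemma \ref{lem:exp}, to get
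\[
\sigma^2\preceq\frac{\delta^{-D}}{Nh^\nu}\Big(\Theta+\frac NwV_1V_2\Big)\preceq\Lambda^{-A}(\Theta+Na^2)^2 .
\]
Next,
\[
\Var\langle\bar M_Q,\bar M_Q'\rangle_Q=\frac{2\langle\Delta_Q,C_Q\Delta_Q\rangle_Q}{k_Q}+\frac{\sigma_Q^2}{k_Q^2}\le\frac{2\theta_Q\sigma_Q}{k_Q}+\frac{\sigma_Q^2}{k_Q^2}.
\]
The bins are independent and $n_Q/k_Q\le\Lambda^2$. Hence
\begin{equation}\label{eq:var}
\Var T\preceq\Theta\sigma+\sigma^2\preceq\Lambda^{-A/2}(\Theta+Na^2)^2 .
\end{equation}

\subsection{Putting Things Together}

Under the null, \eqref{eq:null} places $\Theta$ below half the threshold. By \eqref{eq:var} and Chebyshev's inequality, each of the $O(\Lambda^2)$ tests then rejects with probability $\preceq\Lambda^{-A/2}$.

Under the alternative, \eqref{eq:alt} places $\Theta$ above twice the threshold for the pair in \eqref{eq:signal}, and gives $\Theta+Na^2\preceq\Theta$. The test for that pair accepts with probability $\preceq\Lambda^{-A/2}$. Taking $A$ large proves the theorem for $s=1$.

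\subsection{Higher-Order Smoothness}\label{sec:smooth}

Now let $s>1$. With high probability $n_R\asymp nr^\nu$ for all cubes of size $r\ge\eta$. Then nothing is pruned, and the covariate of a draw from $R$ has a law $\pi_R$ whose density is comparable to the uniform density on $R$. For cubes smaller than a site, let $\pi_R$ be the law of $Z$ given $Z\in R$. Thus $\alpha_R=\int\alpha_z\,d\pi_R(z)$, and \eqref{eq:small} holds for all sizes $r\le h$. The Lipschitz property was used in three places, which we treat in turn. All polynomials below have degree less than $s$.

\paragraph{The transport bound.} Let $z\in R$, let $E$ be a subset of the grid, and put
\[
\phi(z')=\sum_x(1-\mathrm{dist}(x,E)/\rho)_+\,\alpha_{z'}(x).
\]
Then $\phi\ge0$ and $[\phi]_s\lesssim1/\rho$. On $R$, the function $\phi$ is within $O(r/\rho)$ of its Taylor polynomial. The maximum modulus of a polynomial on a cube is at most a constant times its mean modulus. Hence
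\[
\alpha_z(E)\le\phi(z)\lesssim\int\phi\,d\pi_R+\frac r\rho\le\sum_{x\in E}\alpha_R(B(x,\rho))+\frac r\rho .
\]
Take for $E$ a level set $E_t$ of $\alpha_z$. For large $\Gamma$ the sum on the right is absorbed by the left side, which gives \eqref{eq:transport} for $\alpha_z$. So the proof of Lemma \ref{lem:flat} applies with points in place of sites, and the case $r<\eta$ needs no separate treatment. It shows that
\begin{equation}\label{eq:prod}
\|\E[\alpha_z\otimes\beta_{z'}]\|_Q^2\preceq H_QV_1V_2
\end{equation}
whenever $z,z'$ are random points, not necessarily independent, whose laws are at most $C\pi_Q$.

\paragraph{The matrix $M$.} Fix a unisolvent set for polynomial interpolation in the open unit cube. By continuity, there are $j_0$ and subcubes $C_1,\dots,C_J$ of side $2^{-j_0}$ such that interpolation at any points $z_i\in C_i$ has uniformly bounded Lagrange weights.

Draw $(X,Y,Z)$ from $Q$. Inside the cube lying $j_0$ generations above the site of $Z$, take two further observations $(X_i,Y_i,Z_i)$ and $(X_i',Y_i',Z_i')$ from the site in position $C_i$, for each $i$. Let $\omega_i$ and $\omega_i'$ be the Lagrange weights at $Z$ for the nodes $(Z_i)$ and $(Z_i')$, and put
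\[
M=\Big(e_{\bar X}-\sum_i\omega_ie_{\bar X_i}\Big)\otimes\Big(e_{\bar Y}-\sum_i\omega_i'e_{\bar Y_i'}\Big).
\]
The expected number of requests to a site is still $O(n_c/\Lambda)$. Given all the covariates, $M$ has mean
\[
\Delta_Z+\Big(\alpha_Z-\sum_i\omega_i\alpha_{Z_i}\Big)\otimes\Big(\beta_Z-\sum_i\omega_i'\beta_{Z_i'}\Big).
\]
Each factor has $\ell_1$ norm $\lesssim\tau$, and each covariate involved has law at most $C\pi_Q$. Hence $\Delta_Q:=\E M$ equals $\int\Delta_z\,d\pi_Q$ plus a remainder which obeys \eqref{eq:bias} under either hypothesis. This gives \eqref{eq:null}. By Lemma \ref{lem:exp} it also shows that the remainder has $\|\cdot\|_Q$ norm $\preceq1$.

The matrix $M$ has $O(1)$ nonzero entries, all bounded. Up to a constant, $\E M(x,y)^2$ is at most $|\int\Delta_z\,d\pi_Q|$ plus $O(1)$ matrices of the form in \eqref{eq:prod}. So \eqref{eq:HS} and \eqref{eq:var} remain true.

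\paragraph{The signal.} Measure $z$ in units of $\delta^{1/s}$. Then $P_z$, $\alpha_z$ and $\beta_z$ are bounded maps into $\ell_1$ with bounded seminorms. By the interpolation inequality their derivatives of order less than $s$ are bounded too. The product rule then gives $[\Delta]_s\lesssim1/\delta$ in the original units.

Let $R$ be a cube of size $\asymp a\delta/\Lambda$ containing a point with $\|\Delta_z\|_1\ge a$. On $R$, the map $\Delta$ is within $O(a/\Lambda)$ of an $\ell_1$-valued polynomial, whose maximal norm $m_0$ is at least $a/2$. The side of a bin is smaller than that of $R$ by a factor $\asymp\Lambda$. By Markov's inequality for polynomials, the polynomial varies by $O(m_0/\Lambda)$ over the bin $Q\subset R$ where the maximum is attained. Since $\tau^2=o(a)$, this bin has $\|\Delta_Q\|_1\ge a/4$.

By \eqref{eq:signal} the cubes $R$ have total volume $\gtrsim w$, so these bins hold $\gtrsim N\Lambda^{-d}$ observations. This gives \eqref{eq:alt} and completes the proof of Theorem \ref{thm:upper}.\qed

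\section{Lower Bound}\label{sec:lower}

\begin{theorem}[Critical Radius Lower Bound]\label{thm:lower}
If $\nu\le1$ or $p\ge2$, then $\eps_n\gtrsim n^{-1/\kappa}$.
\end{theorem}

The following conventions are used here and in Section \ref{sec:high}. It is enough to give two priors which lie, up to probability $o(1)$, in the null and in the alternative, and under which the laws of the sample are at total variation distance at most $1/2$. It is also enough to verify Assumption \ref{as} with some constant in place of $L$, since shrinking $(X,Y)$ multiplies that constant and $\Psi_p$ by the same factor.

Divide the spaces of $X$ and $Y$ into dyadic cubes of side $\delta$, called \emph{cells}. Mark two points $x^+,x^-$ in each cell $x$, so that all marked points are $\delta/2$-separated. Our laws are supported on marked points, so each of $X$ and $Y$ consists of a cell and a sign. For two such laws, $W_p(\mu,\mu')\gtrsim\delta\|\mu-\mu'\|_1^{1/p}$. We say that the \emph{tilt} is $\vartheta$ if, given $Z$ and the two cells, the signs $(i,j)$ have probability $(1+\vartheta ij)/4$. The tilt does not affect the marginals.

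\paragraph{The construction.} Let $Z$ be uniform. Fix $a\in(0,1]$, and call the cubes of a size $h\asymp a\delta$ bins. Let $\chi$ be a smooth function with values in $[0,1]$ and compact support in $(0,1)^d$, equal to $1$ on the \emph{core} $[\frac14,\frac34]^d$. Its copy $\chi_R$ on a cube of size $r$ has $[\chi_R]_s\lesssim1/r$.

Given $Z$, the cells of $X$ and $Y$ are independent. The cell of $X$ is either uniform, in which case we set $V_1=1$ and regard it as always flat, or it has \emph{peaks}. Peaks are specified by a size $r_1\ge4^sh$, a dyadic $\rho_1\in[\delta,1]$ and a number $f_1\le1/4$ such that
\begin{equation}\label{eq:peaks}
nr_1^\nu\rho_1^{d_1}\asymp1,\qquad f_1\asymp r_1/\rho_1,\qquad f_1\rho_1^{-d_1}\ge n^{c_1}\ \text{ for some }c_1>0 .
\end{equation}
A \emph{block} is the product of a cube $R$ of size $r_1$ with a dyadic cube of side $\rho_1$ in the space of $X$. The latter contains $m_1=(\rho_1/\delta)^{d_1}$ cells. Independently, each block is \emph{flat} with probability $1-f_1$, and is otherwise \emph{peaked} at a uniformly chosen cell $x^*$. Given $Z=z\in R$, a cell $x$ has probability $\delta^{d_1}$ if its block is flat, and probability
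\[
\delta^{d_1}\big\{1-\tfrac12\chi_R(z)+\tfrac12\chi_R(z)\,m_1\mathbf 1(x=x^*)\big\}
\]
if its block is peaked. We set $V_1=f_1m_1$. The cell of $Y$ is generated independently in the same way, with index $2$.

Call a bin \emph{active} if it lies in the core of each of the cubes of sizes $r_1$ and $r_2$ containing it. Each of these conditions asks two consecutive binary digits of every coordinate to differ. So at least a fraction $4^{-d}$ of the bins are active.

Let $e=(x,y,Q)$ consist of two cells and a bin. Put $I_e=1$ if $Q$ is active and the blocks $\cA(e)$ and $\cB(e)$ containing $(x,Q)$ and $(y,Q)$ are both flat, and $I_e=0$ otherwise. Under the null the tilt is zero. Under the alternative it is $a\chi_Q(z)\xi_eI_e$, where the $\xi_e$ are independent uniform signs.

\paragraph{Smoothness and separation.} By \eqref{eq:peaks} and Chernoff's bound, with high probability at most a fraction $2f_j$ of the blocks over each cube are peaked. Assume this.

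On a cube $R$ of size $r_1$, $\mu_z^X$ is the uniform law on the marked points plus $\chi_R(z)\sigma_R$, where $\|\sigma_R\|_{\rm KR}\lesssim f_1\rho_1\asymp r_1$ and $\|\sigma_R\|_1\le2$. The same holds for $Y$, with $\chi_{R'}\sigma'_{R'}$. In the product of the marginals, the cross term is controlled by
\[
\|\sigma_R\otimes\sigma'_{R'}\|_{\rm KR}\lesssim\min(r_1,r_2),\qquad[\chi_R\chi_{R'}]_s\lesssim1/\min(r_1,r_2).
\]
On a bin $Q$, the tilt adds $\chi_Q(z)$ times a fixed measure of KR norm $\lesssim a\delta\asymp h$. Each of these terms is a sum of bumps with disjoint supports and bounded seminorms, so Assumption \ref{as} holds.

In the core of an active bin, the alternative has $\|\mu_z-\mu_z^X\otimes\mu_z^Y\|_1\ge a/4$. Hence $\Psi_p\gtrsim\delta a^{1/p}$.

\begin{lemma}\label{lem:KL}
The Kullback--Leibler divergence between the two laws of the sample is
\[
\lesssim n^2a^4h^\nu\delta^D/(V_1V_2).
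\]
\end{lemma}

\begin{proof}
Let $\cF$ record the covariates and cells of the sample. It has the same law under both hypotheses. Let $N_e$ and $N_\cA$ be the numbers of observations in $e$ and in a block $\cA$. The likelihood of $\cF$ factorizes over the blocks, so the blocks are independent given $\cF$. Let $\pi_\cA$ be the posterior probability that $\cA$ is flat.

Given $\cF$, the signs are uniform under the null. Let $\mathcal L$ be their likelihood ratio, and let $I,I'$ be independent draws from the posterior. Averaging over the signs and the $\xi_e$ gives
\[
\E_0[\mathcal L^2\mid\cF]\le\E\Big[\exp\sum_ec_eI_eI_e'\Bigm|\cF\Big],\qquad c_e=\log\frac{(1+a^2)^{N_e}+(1-a^2)^{N_e}}2 .
\]
Here $c_e\le N_e\log2$. Also $c_e\le a^4N_e(N_e-1)$, because $c_e=0$ for $N_e\le1$ and $c_e\le\log\cosh(a^2N_e)$ in general.

For active $e$ we have $I_eI_e'=U_{\cA(e)}U_{\cB(e)}$, where the $U_\cA$ are independent Bernoulli variables with means $\pi_\cA^2$. If $0\le t\le N_\cA\log2$, then
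\[
\E e^{tU_\cA}\le e^{t\omega_\cA},\qquad\text{where }\omega_\cA=\min\{1,2^{N_\cA}\pi_\cA^2\}.
\]
Apply this first to the blocks of $X$ and then to those of $Y$. The result is
\begin{equation}\label{eq:replica}
\log\E_0[\mathcal L^2\mid\cF]\le\sum_{e\text{ active}}c_e\,\omega_{\cA(e)}\omega_{\cB(e)} .
\end{equation}

Suppose that $e=(x,y,Q)$ is active and $N_e\ge2$, and write $\cA=\cA(e)$. Relative to a flat block, a peak at $x$ multiplies the likelihood of two observations in $e$ by at least $m_1/2$ each. It multiplies that of any other observation in $\cA$ by at least $1/2$. Such a peak has prior probability $f_1/m_1$. Hence $\pi_\cA\le2^{N_\cA}/V_1$, and so
\[
\omega_\cA\le4^{N_\cA}\pi_\cA/V_1 .
\]
The same holds for $\cB(e)$. For a variable without peaks we use $\omega=\pi=1$, and omit its count below.

The divergence is at most the expectation of \eqref{eq:replica}. Since $\pi_{\cA(e)}\pi_{\cB(e)}=\E[I_e\mid\cF]$ for active $e$, it is therefore at most
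\[
\frac{a^4}{V_1V_2}\sum_e\E\big[I_eN_e(N_e-1)\,4^{N_{\cA(e)}+N_{\cB(e)}}\big].
\]
When $I_e=1$, an observation falls in $e$ with probability $p_0=h^\nu\delta^D$. It falls in each of the two blocks with probability $O(1/n)$, by \eqref{eq:peaks}. Each summand is thus $\lesssim n^2p_0^2(1+C/n)^n$, and there are $1/p_0$ summands.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $c>0$ be a small constant. If $\kappa=p(\nu+4)/2$, take $\delta=1$, $a^{1/p}=cn^{-1/\kappa}$ and no peaks. The divergence is then $\lesssim n^2a^{\nu+4}=c^{2\kappa}$.

Otherwise $\kappa=\kappa_*$. Take $a=1$ and $\delta\asymp cn^{-1/\kappa}$, and put $b_j=1/(n\delta^{\nu+d_j})$. If $b_j\le1$, the $j$th variable has no peaks. If $b_j>1$, there are two cases.
\begin{itemize}
\item[i.] If $\gamma_j=d_j/(d_j+\nu)$, take $r_j\asymp\rho_j\asymp n^{-1/(\nu+d_j)}$ and $f_j=1/4$. Then \eqref{eq:peaks} holds, and $V_j\asymp b_j^{d_j/(d_j+\nu)}$.
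\item[ii.] If $\gamma_j=1-1/d_j>d_j/(d_j+\nu)$, then $\nu>1$. Hence $p\ge2$ and $\kappa\ge\nu+4$, so that $n\delta^\nu\ge\delta^{-3}$ for large $n$. Take $r_j\asymp\delta$, $\rho_j\asymp(n\delta^\nu)^{-1/d_j}$ and $f_j\asymp b_j^{-1/d_j}$. Then $f_j\rho_j^{-d_j}\gtrsim\delta^{-2}$, so \eqref{eq:peaks} holds, and $V_j\asymp b_j^{1-1/d_j}$.
\end{itemize}
In all cases $V_j\asymp\max(1,b_j)^{\gamma_j}$. By Lemma \ref{lem:KL} and \eqref{eq:kstar}, the divergence is
\[
\lesssim n^2\delta^{\nu+D}\prod_{j=1}^2\min\{1,n\delta^{\nu+d_j}\}^{\gamma_j}\lesssim c^{\nu+D}.
\]
For both choices $\Psi_p\gtrsim cn^{-1/\kappa}$, and Pinsker's inequality completes the proof.
\end{proof}

\section{Covariates of Larger Dimension}\label{sec:high}

In this section $s=1$. Let
\[
\bar\kappa=\max\{p(d+2),\,d+D\}.
\]
With $\eps^{-\bar\kappa}$ observations one can learn the rounded conditional laws at every resolution, to the accuracy that separation $\eps$ calls for. When $\bar\kappa=d+D$, which is always so for $p=1$, it is the minimax exponent for estimating $\mu_z$ in integrated $W_1$ loss \cite{PMK}.

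\begin{theorem}\label{thm:high}
Let $s=1$ and $p\ge1$.
\begin{itemize}
\item[(a)] In all dimensions, $\eps_n\preceq n^{-1/\bar\kappa}$.
\item[(b)] If $d>8$ and $0<\kappa'<(1-8/d)\bar\kappa$, then $\eps_n\ge n^{-1/\kappa'}$ for large $n$.
\item[(c)] If $d\ge3$, $d_1=d_2=q$ and $0<\kappa'<16q/15$, then $\eps_n\ge n^{-1/\kappa'}$ for large $n$.
\end{itemize}
\end{theorem}

We make two comments, for $p=2$.
\begin{enumerate}
\item If $d_1=d_2=q\ge4$, then $\kappa\le d+q$. By (c), formula \eqref{eq:kappa} fails when $d\ge3$ and $q>15d$. So in the Lipschitz model it gives the rate for all $(d_1,d_2)$ if and only if $d\le2$.
\item If $X,Y,Z\in[0,1]^d$ with $d>8$, the exponent lies between $3d-24$ and $3d$. By contrast, for three alphabets of size $k$, CI testing needs only $k^{7/4}$ observations \cite{CDKS}, while learning needs $k^3$.
\end{enumerate}

Part (a) is a plug-in bound and is proved in the appendix. In (b) and (c), $Z$ takes finitely many values, called sites, and we check the Lipschitz condition only on these. Whitney's extension \cite[Ch.~VI]{Stein} extends a Lipschitz function from a closed subset of $\mathbb R^d$ by convex combinations of its values, and increases the Lipschitz constant by a factor depending only on $d$. Applied to $z\mapsto\mu_z$, it gives the version required in Assumption \ref{as}.

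\subsection{Proof of Theorem \ref{thm:high}(b)}

The null can imitate any mixture of nearby product laws. We write a dependent law as a combination of such products with small signed weights, and then remove the negative weights by moment matching.

Take $\kappa'<\kappa''<(1-8/d)\bar\kappa$ and a dyadic $\eps\asymp n^{-1/\kappa''}$. Put $\cN=\eps^{-\bar\kappa}$, so that $\cN^{1-8/d}\ge n^{1+c}$ for some $c>0$. Let $(\delta,a)=(1,\eps^p)$ if $\bar\kappa=p(d+2)$, and $(\delta,a)=(\eps,1)$ otherwise. Put $h=a\delta$ and $\eta=\cN^{-2/d}\le h^2$.

Choose $m\asymp h^{-d}$ cubes of side $\asymp h$, called bins, and one further site $z_0$, all at mutual distance $\gtrsim h$. In each bin $Q$ choose $\asymp(h/\eta)^d$ sites that are $\eta$-separated, and let $\pi_Q$ be uniform on them. A \emph{unit} $u=(x,y,Q)$ consists of two cells and a bin. There are $U=m\delta^{-D}$ units, and $U/a^2\asymp\cN$.

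Let $\alpha$ and $\beta$ be uniform on the marked points, and let $e_x$ denote a point mass. For signs $i,j$ put
\[
K_u^{ij}=\big((1-\eta)\alpha+\eta e_{x^i}\big)\otimes\big((1-\eta)\beta+\eta e_{y^j}\big).
\]
With $v=(ij)_{i,j}\in\mathbb R^4$, we have
\begin{equation}\label{eq:dipole}
\sum_{i,j}v^{ij}K_u^{ij}=\eta^2(e_{x^+}-e_{x^-})\otimes(e_{y^+}-e_{y^-}).
\end{equation}
For weights $\lambda_u\in\mathbb R^4$ write $|\lambda_u|=\sum_{i,j}\lambda_u^{ij}$, and define
\[
P_\lambda=\frac1{2m}\sum_Q\alpha\otimes\beta\otimes\pi_Q+\sum_{u=(x,y,Q)}\sum_{i,j}\lambda_u^{ij}K_u^{ij}\otimes\pi_Q+\Big(\frac12-\sum_u|\lambda_u|\Big)\alpha\otimes\beta\otimes e_{z_0}.
\]
Let $\theta=a/(8U\eta^2)$ and $\lambda_0=C_1U\theta^2$, where $C_1$ is a large constant. Then
\[
n\lambda_0\asymp n\cN^{8/d-1}\le n^{-c},\qquad\theta/\lambda_0\asymp\eta^2/a\to0 .
\]
By \eqref{eq:dipole}, $P_\lambda$ is a probability measure whenever each $\lambda_u$ lies in $[0,\lambda_0]^4\cup\{\pm\theta v\}$ and $\sum_u|\lambda_u|\le1/2$. If the sum exceeds $1/2$, we use $\lambda=0$ instead.

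\paragraph{The priors.} Fix a large integer $J$. By the equivalence of norms on polynomials, every polynomial $F$ on $\mathbb R^4$ of degree at most $J$ satisfies
\[
\big|\tfrac14F(\theta v)+\tfrac14F(-\theta v)-\tfrac12F(0)\big|\le C_J(\theta/\lambda_0)^2\sup_{[0,\lambda_0]^4}|F|,
\]
because the constant and linear terms cancel. By the Hahn--Banach and Riesz theorems, this functional is represented by a signed measure $\varsigma_+-\varsigma_-$ on $[0,\lambda_0]^4$. Its two parts have the same mass $\varpi\le C_J(\theta/\lambda_0)^2$. The probability measures
\[
\varrho_0=\varsigma_++(1-\varpi)e_0,\qquad\varrho_1=\varsigma_-+\tfrac14(e_{\theta v}+e_{-\theta v})+(\tfrac12-\varpi)e_0
\]
thus have the same moments up to order $J$.

Draw the $\lambda_u$ independently, from $\varrho_0$ or from $\varrho_1$. Under either law $0\le|\lambda_u|\le4\lambda_0$. Also $\E\sum_u|\lambda_u|\le4U\varpi\lambda_0\le1/8$ if $C_1\ge32C_J$. By Chernoff's bound the sum exceeds $1/4$ with probability at most $e^{-c'n}$, for some $c'>0$. This remains true if some units use $\varrho_0$ and the others $\varrho_1$.

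\paragraph{The two mixtures are close.} Change the prior from $\varrho_0$ to $\varrho_1$ one unit at a time. Condition on the other units, and suppose that their sum is at most $1/4$. Then $P_\lambda=P'+\sigma$, where $P'$ is a fixed probability measure, $\sigma$ is linear in $\lambda_u$, and $\|\sigma\|_1\le8\lambda_0$.

Expand $(P'+\sigma)^{\otimes n}$. The part of degree $k$ in $\sigma$ has norm at most $(8n\lambda_0)^k$, and for $k\le J$ it has the same mean under both priors. So the two mixtures of $P_\lambda^{\otimes n}$ are at distance $\lesssim U(n^{-cJ}+e^{-c'n})$. Since $U$ is polynomial in $n$, this tends to zero for large $J$.

\paragraph{The alternative.} Under $\varrho_1$, the conditional law is constant on each bin $Q$. It equals a mixture of products, each within $O(\eta)$ of $\alpha\otimes\beta$ in $\ell_1$, plus $S_Q/P_\lambda(Q)$. Here $S_Q$ is the sum of $\pm\theta$ times \eqref{eq:dipole} over the units in $Q$ with $\lambda_u=\pm\theta v$.

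Each such unit contributes $a/(2U)$ to $\|S_Q\|_1$, and $P_\lambda(Q)\ge1/(2m)$. Hence $W_1(\mu_z,\alpha\otimes\beta)\lesssim\eta+a\delta\lesssim h$, which gives the Lipschitz condition. As $S_Q$ has zero marginals,
\[
\|\mu_z-\mu_z^X\otimes\mu_z^Y\|_1=\|S_Q\|_1/P_\lambda(Q)+O(\eta)\lesssim a .
\]
With high probability at least $U/4$ units have $\lambda_u=\pm\theta v$. The left side then has mean at least $a/8-O(\eta)\gtrsim a$. It follows that $\Psi_p\gtrsim\delta a^{1/p}=\eps$.

\paragraph{The null.} Under $\varrho_0$ all weights are nonnegative. The conditional law in each bin is then a mixture of products within $O(\eta)$ of $\alpha\otimes\beta$. Assign to each site one of these products, chosen independently according to the mixture weights. The resulting law is CI. It is Lipschitz because the sites are $\eta$-separated.

Its sample can be coupled to agree with a sample from $P_\lambda$, unless two observations share a site other than $z_0$. Since $\E P_\lambda(Q)\lesssim1/m$ and $\sum_Q\Var P_\lambda(Q)\lesssim\lambda_0$, that event has probability
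\[
\lesssim n^2(\eta/h)^d\,\E\sum_QP_\lambda(Q)^2\lesssim n^2m\eta^d(1/m+\lambda_0)\lesssim(n^2+nm)/\cN^2 .
\]
This tends to zero, because $n=o(\cN)$ and $m\lesssim\cN$. Hence $\eps_n\gtrsim n^{-1/\kappa''}$.\qed

\subsection{Proof of Theorem \ref{thm:high}(c)}

Here the noise comes from atoms of $X$ and $Y$ that occur at the same sites. By restricting $Z$ to a face of the cube we may take $d=3$. Let $r=n^{-1/4}$, and let $Z$ be uniform on $m\asymp r^{-3}$ sites that are $r$-separated. Take $\kappa'<\kappa''<16q/15$ and a dyadic $\delta\asymp n^{-1/\kappa''}$. Each of $X$ and $Y$ then has $\ell=\delta^{-q}\ge n^{15/16+c_1}$ cells, for some $c_1>0$.

A \emph{link} $(c,c',x,y)$ consists of two sites, a cell of $X$ and a cell of $Y$. Each link is present independently with probability $1/(m\ell^2)$. Let $j_c$ be the number of present links containing the site $c$. Let $j_c(x)$ and $j_c'(y)$ count those among them with the given cell. Given $Z=c$, the two cells are independent, with laws
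\[
\alpha_c(x)=\frac{1/\ell+rj_c(x)}{1+rj_c},\qquad\beta_c(y)=\frac{1/\ell+rj_c'(y)}{1+rj_c}.
\]
Under the null the tilt is zero. Under the alternative it is $\xi_{xy}\mathbf 1\{j_c(x)=j_c'(y)=0\}$, where the $\xi_{xy}$ are independent uniform signs.

As $\E j_c\le2$, with high probability $\max_cj_c\le\Lambda$. All the conditional laws are then within $O(\Lambda r)$ of one another in $\ell_1$, so the Lipschitz constant is $O(\Lambda)$. Under the alternative, $\Psi_p\gtrsim\delta$. After shrinking $(X,Y)$ by a factor $O(\Lambda)$, the separation still exceeds $n^{-1/\kappa'}$.

Let $\cF$ and $\mathcal L$ be as in Lemma \ref{lem:KL}. Let $I_i$ be the indicator in the tilt, evaluated at observation $i$. Call a set $E$ of observations \emph{even} if it has an even number of members in each pair of cells $(x,y)$. Expanding $\mathcal L$ in products of signs gives
\[
\E_0[\mathcal L^2\mid\cF]=\sum_{E\text{ even}}\PP(I_i=1\text{ for all }i\in E\mid\cF)^2 .
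\]
With high probability each site has $O(1/r)$ observations, and we assume this. Split an even set $E$ into pairs of observations with equal cells. Each pair specifies a link, and all these links are absent when $I_i=1$ on $E$. Inserting them is therefore an injective map on such configurations. It has three effects:
\begin{itemize}
\item the prior probability is multiplied by at least $(m\ell^2)^{-|E|/2}$;
\item the numerators in the likelihood are multiplied by at least $(r\ell)^{2|E|}$;
\item the denominators are multiplied by at most $(1+r)^{O(|E|/r)}\le C^{|E|}$.
\end{itemize}
Hence
\[
\PP(I_i=1\text{ for all }i\in E\mid\cF)\le V^{-|E|/2},\qquad V\asymp r^4\ell^2/m\asymp\ell^2n^{-7/4}.
\]
If $W$ is the number of pairs of observations with equal cells, it follows that $\E_0[\mathcal L^2\mid\cF]\le(1+V^{-2})^W$.

It remains to bound $W$. Put $A_{cc'}=\sum_xj_c(x)j_{c'}(x)$, so that
\[
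\sum_x\alpha_c(x)\alpha_{c'}(x)\le1/\ell+r^2A_{cc'} .
\]
For independent uniform sites $c,c'$, counting shared links and pairs of distinct links gives $\E A_{cc'}\lesssim1/m+1/\ell\lesssim1/m$. On the event $\max_cj_c\le\Lambda$ we also have $A_{cc'}\le\Lambda^2$. The same bounds hold for $Y$. By the Cauchy--Schwarz inequality,
\[
\E\big[W;\ \max_cj_c\le\Lambda\big]\lesssim n^2\big(\ell^{-2}+r^4\Lambda^2/m\big)\preceq n^{1/4}.
\]
Since $V^2\gtrsim n^{1/4+4c_1}$, we get $\E_0[\mathcal L^2\mid\cF]\to1$ in probability. The total variation distance between the two laws of the sample therefore tends to zero.\qed

\section{Discussion}\label{sec:disc}

We have found the minimax exponent of Wasserstein CI testing for $X$ and $Y$ of any dimension when $s\ge d/2$ and $p\ge2$, and for all $p\ge1$ when $s\ge d$. In the Lipschitz model we have also shown that the formula stops at $d=2$, and we have located the exponent within a factor $1-8/d$ for large $d$.

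We have not determined the exact exponent when $d>2s$. For $s=1$, $p\ge2$ and $3\le d\le8$, Theorems \ref{thm:lower} and \ref{thm:high}(a) locate it within a factor $2$, and the two constructions of Section \ref{sec:high} suggest that several further regimes occur. The upper bound for $p<2$ and $d/2\le s<d$ is also open, as is the case of an arbitrary law of $Z$ when $s>1$. We made no attempt to optimize the logarithmic factors; for three scalar variables, \cite{NWKB} obtains a smaller one. Finally, our threshold is conservative, and it would be useful to have a permutation calibration that keeps the optimal rate.

\appendix
\section{Deferred Proofs}

\begin{proof}[Proof of Lemma \ref{lem:round}]
(a) Rounding a coordinate is monotone and unbiased. If $x$ and $x'$ are rounded with the same $U$, then $\E|\bar x-\bar x'|=|x-x'|$. So if $f$ is $1$-Lipschitz on the grid, then $\E f(\bar x,\bar y)$ is a $\sqrt D$-Lipschitz function of $(x,y)$. This gives the first claim. The second follows by duality, since a function bounded by $1$ is $(2/\delta)$-Lipschitz on the grid.

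(b) Let $K_j$ be the Markov kernel that rounds at scale $2^{-j}$. It maps products to products and moves each point by $O(2^{-j})$. Also $K_{j+1}K_j=K_j$, since in each coordinate both sides are unbiased and supported on the same two grid points.

Let $\sigma_j^+$ and $\sigma_j^-$ be the positive and negative parts of $\Delta_z^{2^{-j}}$. Then $\sigma_{j+1}^\pm K_j=\sigma_j^\pm+\varsigma$ for a common measure $\varsigma\ge0$. Adding the same measure to both arguments does not increase $W_p$. By the triangle inequality for measures of equal mass,
\[
W_p(\sigma_{j+1}^+,\sigma_{j+1}^-)\le W_p(\sigma_j^+,\sigma_j^-)+C2^{-j}\|\sigma_{j+1}^+\|_1^{1/p}.
\]
Sum this from $j=0$, where $W_p(\sigma_0^+,\sigma_0^-)\lesssim\|\sigma_0^+\|_1^{1/p}$, up to the last scale $2^{-J}\ge\eps_0$. Finally,
\[
W_p(\mu_z,\mu_z^X\otimes\mu_z^Y)\le W_p(\sigma_J^+,\sigma_J^-)+C2^{-J}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exp}]
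Let $R_1$ and $R_2$ be the two left sides with $N,h,\eta$ replaced by $\lambda^{-\kappa},a\delta,\lambda^{\kappa/\nu}$. Both $b_j$ and $V_j$ are nonincreasing in $N$, and $3/\nu\ge1$. By \eqref{eq:N}, the left sides are therefore $\preceq w\Lambda^{-A}R_1$ and $\preceq w\Lambda^{-A}R_2$. It suffices to show that $R_1,R_2\le1$. For fixed $\lambda$, each is a maximum of monomials in $\delta\in[\lambda,1]$, so we need only check the endpoints.

At $\delta=1$ we have $b_j=V_j=1$, because $\kappa\ge p\nu$. Hence $R_1=\lambda^{2\kappa-p(\nu+4)}\le1$ and $R_2=\lambda^{3\kappa/\nu-2p}\le1$.

At $\delta=\lambda$ we have $a=1$, $b_j=\lambda^{-(\nu+d_j-\kappa)_+}$ and $V_j=b_j^{\gamma_j}$. So $R_1\le1$, by \eqref{eq:kstar} and $\kappa\ge\kappa_*$. With $K=\kappa-\nu$,
\[
R_2=\lambda^{3K/\nu-d_2-(d_1-K)_+}.
\]
Since $d_2\le D/2$ and $\nu\le2$, this is at most $1$ as soon as $K\ge\nu D/(\nu+3)$. Now \eqref{eq:kstar} gives $K\ge(D-\nu)/2$. If $\nu\le1$, then
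\[
K\ge\frac{D-1}2\ge\frac D4\ge\frac{\nu D}{\nu+3}.
\]
If $\nu\le2$ and $p\ge2$, then also $K\ge4$, and
\[
K\ge\max\Big\{4,\frac{D-2}2\Big\}\ge\frac{2D}5\ge\frac{\nu D}{\nu+3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}(a)]
Put $\eps_0=n^{-1/\bar\kappa}$. For dyadic $\delta\in[\eps_0,1]$, let $a=(\eps_0/\delta)^p$ and use bins of side $h\asymp a\delta$. Let $n_Q$ be the number of observations in the bin $Q$. Let $\hat P_Q$ be the empirical law of their values $(\bar X,\bar Y)$, with marginals $\hat\alpha_Q,\hat\beta_Q$, and put
\[
T_\delta=\sum_Q\frac{n_Q}n\|\hat P_Q-\hat\alpha_Q\otimes\hat\beta_Q\|_1 .
\]
The map sending a law to its difference from the product of its marginals is $3$-Lipschitz in $\ell_1$. An empirical law based on $k$ observations of $\ell$ categories has mean $\ell_1$ error at most $\sqrt{\ell/k}$. With Lemma \ref{lem:round}(a), these facts give
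\[
\E\big|T_\delta-\E\|\Delta_Z^\delta\|_1\big|\lesssim a+\sqrt{h^{-d}\delta^{-D}/n}\lesssim a .
\]
The last step holds because $(a\delta)^{-d}\delta^{-D}a^{-2}$ is a monomial in $\delta$, with endpoint values $\eps_0^{-p(d+2)}$ and $\eps_0^{-(d+D)}$.

Thus $\sum_\delta\delta^pT_\delta$ estimates $S=\sum_\delta\delta^p\,\E\|\Delta_Z^\delta\|_1$ with mean error $\lesssim\Lambda\eps_0^p$. Under the null, $S=0$. In general, Lemma \ref{lem:round}(b) and Jensen's inequality give $\Psi_p^p\lesssim\Lambda^p(\eps_0^p+S)$. By Markov's inequality, the test that rejects when $\sum_\delta\delta^pT_\delta\ge\Lambda^2\eps_0^p$ has errors $O(1/\Lambda)$ at separation $\Lambda^4\eps_0$.
\end{proof}

\end{document}
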